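# Transvections and the signature class: a short proof of the theorem of Benson, Campagnolo, Ranicki and Rovi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Campagnolo, Ranicki and Rovi determined how Meyer's signature class descends from Sp(2g,ℤ) to finite quotients. We reprove their theorem for all g ≥ 2 by lifting transvections. This attaches at most three invariants to a central extension of Sp(2g,ℤ). They determine the extension, and they can be evaluated by hand on every class in the theorem.

## 1. The theorem

Let g ≥ 2 and G = Sp(2g,ℤ). Write Γ(m) for the kernel of the surjection G → G_m = Sp(2g,ℤ/m), and Mod_g for the mapping class group. Coefficient groups have trivial action.

For γ = 1+2Y ∈ Γ(2), with $Y=\begin{pmatrix}Y_1&Y_2\\Y_3&Y_4\end{pmatrix}$, put

$$\lambda(\gamma)=(\operatorname{tr}Y_1,\ \operatorname{diag}Y_2,\ \operatorname{diag}Y_3)\in\mathbb F_2^{\,2g+1}.$$

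This is a homomorphism. Its kernel 𝔎 is normal in G, and ℌ = G/𝔎 has a distinguished double cover $\tilde{\mathfrak H}$, with class η ∈ H²(ℌ;ℤ/2). Section 5 proves the normality and constructs the cover.

Let $\tilde G$ be the preimage of G in the universal cover of Sp(2g,ℝ), and let c ∈ H²(G;ℤ) be its class. Meyer's cocycle τ(α,γ) [Mey] is the signature of the quadratic form ⟨x+y,(1−γ)y⟩ on the space

$$\{(x,y)\in\mathbb R^{2g}\oplus\mathbb R^{2g}:(\alpha^{-1}-1)x+(\gamma-1)y=0\}.$$

**Theorem** ([BCRR2, Theorem 6.6]).

1. The class η has nonzero inflation to G₄, to G and, if g ≥ 3, to Mod_g. The resulting double cover of G₄ is an extension of $\tilde{\mathfrak H}$ by 𝔎/Γ(4), compatibly with the maps to ℌ.
2. For n ≥ 2, inflation $H^2(\mathfrak H;\mathbb Z/2)\to H^2(G_{2^n};\mathbb Z/2)$ is an isomorphism. These groups are (ℤ/2)³ for g = 2, (ℤ/2)² for g = 3, and ℤ/2 for g ≥ 4.
3. For g ≥ 3, the inclusion ℤ/2 → ℤ/8 induces an isomorphism H²(G₄;ℤ/2) → H²(G₄;ℤ/8).
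4. For g ≥ 3, inflation H²(G₄;A) → H²(G;A) is injective for every abelian group A.
5. For g ≥ 4, $\tilde G$ is the universal central extension of G. For g = 3, the group G₂ has an exceptional double cover, and its fibre product with $\tilde G$ is the universal central extension of G, with kernel ℤ⊕ℤ/2. For g = 2, G is not perfect, and c generates a ℤ summand of H²(G;ℤ) ≅ ℤ⊕ℤ/2.
6. We have [τ] = 4c. For g ≥ 3, c generates H²(G;ℤ) ≅ ℤ.
7. The inflation of η to G is c mod 2. Its image under ℤ/2 → ℤ/8 is [τ] mod 8.

### Earlier proofs

The proof in [BCRR2], together with the part in [BCRR1], combines the following results:

- known values of H₂(G), H₂(G₂) and H₂(Mod_g), due to Stein, Steinberg, Harer, Korkmaz–Stipsicz, Sakasai and others;
- Sato's abelianization of Γ(m), and Deligne's theorem [De];
- theorems of Griess and Dempwolff on extensions of Sp(2g,𝔽₂);
- theorems of Meyer and Barge–Ghys on τ;
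- computer calculations for g = 2.

Benson [Ben] gave another construction of $\tilde{\mathfrak H}$, by finding a presentation for it. Funar and Pitsch [FP1, FP2] gave three computations of H₂(G_m) for g ≥ 4, using Deligne's theorem, hermitian K-theory, or Weil representations of Mod_g.

### What is new

The contribution is a single direct argument for all seven parts and all g ≥ 2. It uses none of the results just listed, and it quotes no second homology or cohomology group. Apart from textbook facts, it has two inputs: the Steinberg presentation of G and Mennicke's generators for Γ(m). Both are classical and are not reproved here. The first is the usual starting point for computing H₂(G), and the second already underlies Sato's theorem.

The method adapts two known ideas: Steinberg's lifting of root elements, and the normalization of lifted Dehn twists by the lantern relation (see [Ge]). The matrices in Section 5 are the familiar Weil representation, or Clifford group, as in [Ben, FP2].

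Section 8 adds a short proof of the companion result [BCRR2, Theorem 6.7].

## 2. Transvections

Let e₁,…,e_g,f₁,…,f_g be the standard basis, with ⟨e_i,f_i⟩ = 1. Put e = e₁ and f = f₁. A *frame* is a tuple of pairwise orthogonal vectors forming a basis of a direct summand of ℤ^{2g}. Frames extend to symplectic bases, so G is transitive on frames of each length.

For primitive v, let T_v(y) = y+⟨v,y⟩v. These transvections generate G, also when g = 1. They satisfy $T_{-v}=T_v$ and $\gamma T_v\gamma^{-1}=T_{\gamma v}$.

Transvections along pairwise orthogonal vectors multiply as the tensors v⊗v add. Hence, for frames (u,v) and (u,v,w),

$$T_u^2T_v^2=T_{u+v}T_{u-v},\tag{P}$$

$$T_{u+v+w}T_uT_vT_w=T_{u+v}T_{u+w}T_{v+w}.\tag{L}$$

All the T_v are conjugate. So (P) shows that the abelianization of G has order at most 2, and (L) shows that G is perfect for g ≥ 3.

For a frame (u,v), put

$$X_{u,v}=T_{u+v}T_u^{-1}T_v^{-1}:\quad y\mapsto y+\langle u,y\rangle v+\langle v,y\rangle u.$$

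**Fact A** (Behr [Be]; see also [DK, §2]). *The group G is generated by the T_u and the $X_{u,v}=X_{v,u}$ whose indices are standard basis vectors, with the following defining relations.*

- *(A1) Two generators commute if each index of one is orthogonal to each index of the other.*
- *(A2) If ⟨p,u⟩ = r = ±1 and v ⊥ q, then, reading $X_{q,q}$ as $T_q^2$,*
$$X_{p,q}T_uX_{p,q}^{-1}=T_uT_qX_{u,q}^{\,r},\qquad X_{p,q}X_{u,v}X_{p,q}^{-1}=X_{u,v}X_{q,v}^{\,r}.$$
- *(A3) $(T_e^2T_f)^4=1$.*

Up to inversion, the generators are the usual root elements. Relations (A1) and (A2) are the Chevalley commutator relations. Relation (A3) is conjugate to the usual $(T_eT_fT_e)^4=1$.

**Fact B** (Mennicke [Men]). *The group Γ(m) is generated by the $T_v^m$ with v primitive.*

## 3. Central extensions of G

Let E be a central extension of G by A. We write A multiplicatively inside E and additively as a coefficient group.

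An *equivariant family* is a choice of lifts t_v ∈ E of all the T_v such that $t_{-v}=t_v$ and $\hat\gamma t_v\hat\gamma^{-1}=t_{\gamma v}$ whenever $\hat\gamma$ lifts γ. In particular, t_v commutes with the lifts of any γ with γv = ±v. Two equivariant families differ by a constant factor k ∈ A.

The family is *normalized* if it satisfies (P) and (L). By equivariance, it suffices to check one frame of each length. For a normalized family, put

$$z=(t_e^2t_f)^4\in A.$$

**Lemma 1.** *If a normalized family has z = 1, then T_v ↦ t_v extends to a splitting G → E.*

*Proof.* Put $x_{u,v}=t_{u+v}t_u^{-1}t_v^{-1}$ for frames (u,v), and $x_{q,q}=t_q^2$. We check the relations of Fact A. Equivariance gives (A1), and (A3) is assumed.

In (A2), $X_{p,q}$ sends u to u+rq and fixes v. So we need

$$t_{u+rq}=t_ut_qx_{u,q}^{\,r},\qquad x_{u+rq,v}=x_{u,v}x_{q,v}^{\,r}.$$

The first identity is the definition of $x_{u,q}$ if r = 1, and is (P) if r = −1. For r = 1, the second is (L) for (u,q,v) if v ≠ q, and (P) for (u+q,q) if v = q. Replacing u by u−q gives the case r = −1.

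The resulting splitting sends T_e to t_e. By equivariance it sends every T_v to t_v. ∎

Let ε ∈ A be the commutator of lifts of $T_{e_1}$ and $T_{e_2}$.

**Lemma 2.**

(a) *We have ε² = 1, and ε = 1 if g ≥ 4.*

(b) *If ε = 1, there is an equivariant family.*

(c) *If ε = 1 and g ≥ 3, there is exactly one normalized family.*

*Proof.* For commuting α,γ ∈ G, let {α,γ} ∈ A be the commutator of their lifts. It is invariant under simultaneous conjugation, and {α,·} is a homomorphism on the centralizer of α. In particular, {T_u,T_v} = ε for every frame (u,v).

(a) Exchanging u and v gives ε = ε⁻¹. If g ≥ 4, then $T_{e_2}$ lies in the perfect group Sp(2g−2,ℤ), which centralizes T_e. So ε = 1.

(b) Fix a lift t of T_e. It suffices to show that {T_e,γ} = 1 whenever γe = ±e, for then $t_{\gamma e}=\hat\gamma t\hat\gamma^{-1}$ defines an equivariant family.

Suppose γe = e. Multiplying γ by powers of the $X_{e,e_i}$ and $X_{e,f_i}$ with i ≥ 2, and then of T_e, we can make it fix f too. It then lies in Sp(2g−2,ℤ). So the stabilizer of e is generated by T_e and the T_w with (e,w) a frame. The homomorphism {T_e,·} kills all of these.

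It remains to treat one element sending e to −e. Let t₀ be a lift of T_f. Since T_eT_f e = −f, the element t′ = (tt₀)t(tt₀)⁻¹ also lifts T_f. We may therefore replace t₀ by t′ in this formula, which gives tt′t = t′tt′. Hence (tt′t)² commutes with t, and its image in G sends e to −e.

(c) Rescaling an equivariant family by k multiplies the ratio of the two sides of (L) by k. So exactly one equivariant family satisfies (L). Multiplying (L) for (u,v,w) by (L) for (u+v,−v,w) and cancelling gives $t_v^2t_w^2=t_{v+w}t_{v-w}$, which is (P). ∎

Suppose g = 2 and ε = 1. Then (L) is vacuous, and rescaling by k multiplies the ratio of the two sides of (P) by k². This ratio thus defines δ ∈ A/2A, which vanishes exactly when a normalized family exists. Two normalized families differ by some k with k² = 1. They give the same z, since z changes by k¹². For g ≥ 3, put δ = 0.

We now have three invariants:

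$$\varepsilon:H^2(G;A)\to A[2],\qquad \delta:\ker\varepsilon\to A/2A,\qquad z:\ker\delta\to A.$$

They are natural in A. They are additive, because families in two extensions combine to a family in their Baer sum. **By Lemma 1, z is injective.** We next realize each invariant.

**The class c.** In $\tilde G$, define t_v by lifting the one-parameter group y ↦ y+r⟨v,y⟩v, r ∈ ℝ. This family is equivariant. It is normalized because (P) and (L) hold for every value of r.

The path representing $(t_e^2t_f)^2$ moves e along the segments

$$e\to e-f\to -e-f\to -e.$$

So z turns e once clockwise, and therefore generates π₁SL(2,ℝ) = π₁Sp(2g,ℝ). Identifying this group with ℤ counterclockwise, we get

$$\varepsilon(c)=0,\qquad \delta(c)=0,\qquad z(c)=-1.$$

For the other two classes, let G act through G₂ on the *odd quadratic forms*. These are the functions Q: 𝔽₂^{2g} → 𝔽₂ with Q(x+y) = Q(x)+Q(y)+⟨x,y⟩ and Arf invariant ΣQ(e_i)Q(f_i) = 1. A form is specified by its values on the basis. The transvection $T_{e_i}$ fixes Q if Q(e_i) = 1. Otherwise it changes just one of these values, Q(f_i).

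**The class β, for g = 2.** Here T_e acts on the six odd forms as a transposition. So there is a character sgn: G → {±1} with sgn T_v = −1, and G is not perfect. Let β ∈ H²(G;ℤ) be the class of the extension

$$\{(\gamma,n)\in G\times\mathbb Z:\operatorname{sgn}\gamma=(-1)^n\},$$

whose kernel is 2ℤ ≅ ℤ. It is pulled back from {±1}, so 2β = 0. The family (T_v,1) is equivariant, and the two sides of (P) differ by the generator (1,2) of the kernel. Thus ε(β) = 0 and δ(β) = 1.

**The class s, for g ≤ 3.** For g = 3, the group G₂ is perfect, so its action on the 28 odd forms gives a map G₂ → SO(28). Let s ∈ H²(G₂;ℤ/2) be the pullback of Spin(28). We also write s for its inflations and for their restrictions to genus 2.

The forms moved by both $T_{e_1}$ and $T_{e_2}$ are those with Q(e₁) = Q(e₂) = 0 and Q(e₃) = Q(f₃) = 1. There are four, and the two involutions generate a group permuting them simply transitively. Hence the (−1)-eigenspaces of the involutions meet in a line.

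Diagonalize the two involutions simultaneously. Their lifts to Spin(28) are then even monomials in the Clifford algebra with exactly one common factor, so they anticommute. Thus ε(s) ≠ 0, in genus 3 and in genus 2.

**Proposition 3.** *For every abelian group A,*

$$H^2(G;A)=\begin{cases}A\,c&g\ge4,\\ A\,c\oplus A[2]\,s&g=3,\\ A\,c\oplus A[2]\,s\oplus(A/2A)\,\beta&g=2.\end{cases}$$

*Here ac, as and aβ denote images under the coefficient map 1 ↦ a, and the coefficients of a class are unique.*

*Proof.* Given a class, subtract the unique multiple of s that makes ε vanish. Then subtract the unique multiple of β that makes δ vanish, and finally the unique multiple of c that makes z vanish. The remainder is zero because z is injective. ∎

In particular, **an extension with a normalized family has class −z·c.**

## 4. Meyer's class

**Proposition 4.** *[τ] = 4c.*

*Proof.* Two rules follow from the definition of τ.

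- *If the images of α−1 and γ−1 meet only in 0, then τ(α,γ) = 0.* Indeed, (1−γ)y lies in both images.
- *τ(α,α) is the signature of y ↦ ⟨αy,y⟩.* Indeed, the constraint says that x−αy is fixed by α. Fixed vectors are orthogonal to the image of 1−α. So the form equals ⟨αy+y,y−αy⟩ = 2⟨αy,y⟩.

Let E = G×ℤ with product (α,m)(γ,n) = (αγ, m+n+τ(α,γ)). Since τ is conjugation invariant, (α,n) ↦ (γαγ⁻¹,n) is an automorphism of E. It differs from conjugation by a lift of γ by an element of Hom(G,ℤ) = 0. So the equivariant families are t_v = (T_v,k) with k ∈ ℤ.

The two rules give $t_v^2=(T_v^2,2k+1)$, and turn (P) into the equation 4k+2 = 2k. Thus the normalized family is the one with k = −1, and $t_e^2t_f=(J,-2)$ with $J=T_e^2T_f$.

The matrix J is the identity on the orthogonal complement of the plane spanned by e and f. On that plane,

$$J=\begin{pmatrix}-1&2\\-1&1\end{pmatrix},\qquad J^2=-1,\qquad \langle Jy,y\rangle=(p-q)^2+q^2\quad\text{for }y=pe+qf.$$

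Hence τ(J,J) = 2 and τ(J²,J²) = 0. Therefore

$$z=(J,-2)^4=(J^2,-2)^2=(1,-4).\qquad∎$$

## 5. The double cover of ℌ

Consider the complex vector space with basis [x], x ∈ 𝔽₂^g. For v = (a,b) ∈ ℤ^g⊕ℤ^g, define

$$W(v)[x]=i^{\,a\cdot b}(-1)^{a\cdot x}[x+b].$$

Direct multiplication gives $W(v)W(y)=i^{\langle v,y\rangle}W(v+y)$ and W(v)² = 1. Let S_v act as 1 on the (+1)-eigenspace of W(v) and as i on its (−1)-eigenspace. Then $S_v^2=W(v)$, and

$$S_vW(y)S_v^{-1}=W(T_vy).\tag{1}$$

To check (1), put n = ⟨v,y⟩. The right side is $i^{-n^2}W(v)^nW(y)$. If n is even, W(y) commutes with W(v), and both sides are W(y). If n is odd, W(y) exchanges the two eigenspaces of W(v), and both sides are −iW(v)W(y).

Define $\tilde{\mathfrak H}$ to be the group generated by the S_v with v primitive.

**Proposition 5.** *The group $\tilde{\mathfrak H}$ contains −1, and T_v ↦ ±S_v defines a surjection $\pi:G\to\tilde{\mathfrak H}/\{\pm1\}$ with kernel 𝔎. The class η of the resulting double cover of ℌ inflates to c mod 2.*

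*Proof.* Let E ⊂ $G\times\tilde{\mathfrak H}$ be generated by the elements t_v = (T_v,S_v). By (1), every (γ,U) ∈ E satisfies UW(y)U⁻¹ = W(γy), and hence $US_vU^{-1}=S_{\gamma v}$. So E is a central extension of G, and the family t_v is equivariant.

For v = (a,0) we have $S_v[x]=i^{(a\cdot x)^2}[x]$. The exponent is quadratic in a, so the family is normalized.

Conjugation by $S_e^2=W(e)$ exchanges the two eigenvalues of S_f. Hence $(S_e^2S_f)^2=i$ and z = (1,−1).

By Lemma 1, E/⟨z⟩ → G has a splitting whose image contains all the generators. So E/⟨z⟩ ≅ G. This defines π and identifies E with the pullback of $\tilde{\mathfrak H}$ along π. Since z ≠ 1, the class of this double cover is c mod 2.

It remains to find ker π. If π(γ) = 1, then W(γy) = W(y) for all y, which forces γ ∈ Γ(2). The formula

$$\psi(k,a,b):[x]\mapsto i^k(-1)^{a\cdot x}[x+b]$$

defines an injective homomorphism ψ from 𝔽₂^{2g+1} to invertible matrices modulo ±1. For v = (a,b) we have $\lambda(T_v^2)=(a\cdot b,a,b)$, so

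$$\psi\lambda(T_v^2)=\pm W(v)=\pi(T_v^2).$$

By Fact B, π = ψλ on Γ(2). Thus ker π = ker λ = 𝔎. ∎

## 6. Inflation from finite quotients

**Lemma 6.** *Let N be 𝔎, or Γ(m) with m even. Then inflation H²(G/N;A) → H²(G;A) is injective for every A.*

*Proof.* By the inflation–restriction sequence, the kernel is a quotient of Hom(N/[G,N],A). We show that N = [G,N].

Let N = Γ(m). Its generators $T_v^m$ are conjugate in G, so they have a common image x in N/[G,N]. The m-th power of (P) gives x² = 1. Hence Γ(2m) ⊂ [G,N], by Fact B.

Since 2m divides m², the $T_v^m$ multiply modulo Γ(2m) as the tensors v⊗v add, whether or not the vectors are orthogonal. So (L), with each T replaced by $T^m$, holds modulo Γ(2m) for the triple e₁,e₂,f₁. This gives x⁴ = x³, so x = 1.

Let N = 𝔎. By the first case, Γ(4) ⊂ [G,N]. The map 1+2Y ↦ Y mod 2 embeds 𝔎/Γ(4) in the space of matrices for which Y₄ = Y₁ᵗ, tr Y₁ = 0, and Y₂, Y₃ are symmetric with zero diagonal.

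This space is spanned by the images of the elements $X_{u,v}^2\in\mathfrak K$. Indeed, frames of basis vectors supply the off-diagonal entries of the blocks, and the frames (e_i+e_j, f_i−f_j) supply the diagonal of Y₁. These elements are conjugate, so their common image x generates N/[G,N]. Finally,

$$X_{e_1,e_2}^2X_{e_1,f_2}^2\equiv X_{e_1,e_2+f_2}^2\pmod 4$$

gives x² = x, so x = 1. ∎

**Lemma 7.** *Let g ≥ 3 and a ∈ A. If ac is inflated from G₂, then a = 0. If it is inflated from G₄, then 2a = 0.*

*Proof.* Suppose the extension with class ac is the pullback of an extension E′ of G_m. Map its normalized family into E′. There $t_v^m$ lies in A and is independent of v. The m-th power of (L) gives $t_v^m=1$.

If m = 2, then $z=(t_e^2t_f)^4=1$.

If m = 4, put $p=t_e^2$, $q=t_{e-f}^2$ and $r=t_f^2$, so that p² = q² = r² = 1. Since $t_ft_et_f^{-1}=t_{e-f}$, the element $y=(t_e^2t_f)^2$ equals pqr. It commutes with r by equivariance. Thus

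$$z=y^2=(yr)^2=(pq)^2.$$

Conjugation by p inverts pq and fixes the central element z. So z² = 1.

In additive notation z = −a, which proves both claims. ∎

## 7. Proof of the theorem

**Part 4** is contained in Lemma 6.

**Part 6** follows from Propositions 3 and 4.

**Part 7.** By Proposition 5, η inflates to c mod 2. The map 1 ↦ 4 sends this to 4c mod 8, which is [τ] mod 8.

**Part 2.** By Lemma 6, inflation gives inclusions

$$H^2(\mathfrak H;\mathbb Z/2)\subset H^2(G_{2^n};\mathbb Z/2)\subset H^2(G;\mathbb Z/2).$$

By Proposition 3, the last group has basis c mod 2, together with s if g ≤ 3 and β mod 2 if g = 2. The first class comes from η, and the others come from the quotient G₂ of ℌ. So all three groups are equal, and they have the stated dimension.

**Part 3.** The classes s and c mod 2 come from G₄. So Proposition 3 and Lemmas 6 and 7 identify H²(G₄;A), naturally in A, with A[2]c for g ≥ 4 and with A[2]c ⊕ A[2]s for g = 3. The inclusion ℤ/2 → ℤ/8 is an isomorphism on these subgroups A[2].

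**Part 5.** For g = 2, Section 3 shows that G is not perfect and that H²(G;ℤ) = ℤc ⊕ (ℤ/2)β.

For g ≥ 3, G is perfect, so H²(G;A) = Hom(H₂(G),A). A central extension with kernel M is therefore universal exactly when its class induces a bijection Hom(M,A) → H²(G;A) for every A. Proposition 3 says this for c when g ≥ 4. It says the same for (c,s) ∈ H²(G;ℤ⊕ℤ/2) when g = 3.

The class (c,s) is that of the stated fibre product. By Lemmas 6 and 7, s is the only nonzero class in H²(Sp(6,𝔽₂);ℤ/2), so it is the exceptional double cover.

**Part 1.** Since c mod 2 ≠ 0, the inflations of η to G and G₄ are nonzero. The double cover of G₄ is $G_4\times_{\mathfrak H}\tilde{\mathfrak H}$, and its projection onto $\tilde{\mathfrak H}$ has kernel 𝔎/Γ(4). This is the braid of extensions displayed in [BCRR2].

Now let g ≥ 3, and suppose that η inflates to zero on Mod_g. Then Mod_g → G lifts to a homomorphism φ into the double cover E of Section 5. Dehn twists D_a about nonseparating curves are all conjugate. So $\varphi(D_a)=k\,t_{[a]}$ for one fixed k ∈ {1,z}. We use the chain and lantern relations [FM].

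Let a and b be curves meeting once, with classes e and f. Let d be the boundary of a regular neighbourhood of their union. The chain relation $D_d=(D_a^2D_b)^4$ gives φ(D_d) = z.

Since g ≥ 3, there is a four-holed sphere bounded by d and three nonseparating curves a₁,a₂,a₃. Its lantern relation is

$$D_dD_{a_1}D_{a_2}D_{a_3}=D_{b_1}D_{b_2}D_{b_3},$$

where b_j bounds a pair of pants with d and a_j. As [d] = 0, we have [b_j] = ±[a_j], so $\varphi(D_{b_j})=\varphi(D_{a_j})$. Hence φ(D_d) = 1, contradicting z ≠ 1. ∎

**Remark.** Our η is the class used in [BCRR2]. For g ≥ 4 it is the only nonzero class. For g = 2,3, the proof in [BCRR2] uses the restriction of the genus 4 class. This equals η, because c restricts to c and inflation from ℌ is injective. The almost extraspecial subgroup of $\tilde{\mathfrak H}$ described there is $\{i^kW(v)\}$.

## 8. Complement: 8 is the best modulus

Theorem 6.7 of [BCRR2] is deduced there from the following case of Deligne's theorem [De]. We prove this case directly from the congruence subgroup property: every finite-index subgroup of SL(4,ℤ) contains a principal congruence subgroup [BMS]. A comparison with the special linear group also occurs in the K-theoretic proof in [FP2].

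**Proposition 8.** *For g ≥ 4, every homomorphism from $\tilde G$ to a finite group F kills z².*

*Proof.* By restricting to a subgroup, we may assume g = 4. For real symmetric B and for M ∈ SL(4,ℝ), let u(B), u′(B) and h(M) be the continuous homomorphic lifts to the universal cover of

$$\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad\begin{pmatrix}I&0\\-B&I\end{pmatrix},\qquad\begin{pmatrix}M&0\\0&M^{-t}\end{pmatrix}.$$

The lift h exists because π₁SL(4,ℝ) is finite.

Put w = u(I)u′(I)u(I). This is the clockwise quarter turn in each of the four coordinate planes. The element h(−I) is represented by a path in SO(4). So w²h(−I) is a loop in U(4) whose determinant has winding number −2. That is,

$$w^2h(-I)=z^2.$$

By uniqueness of lifts, conjugation by h(M) sends u(I) to u(MMᵗ) and u′(I) to u′((MMᵗ)⁻¹). Likewise, wh(M)⁻¹w⁻¹ = h(Mᵗ).

Choose m ≥ 2 so that, for integral B and M, the images of u(B), u′(B) and h(M) in F depend only on B and M modulo m. Write m−1 as a sum of four squares. Multiplication by the corresponding quaternion gives a matrix in SL(4,ℤ/m), which lifts to some M ∈ SL(4,ℤ) with MMᵗ ≡ −I mod m.

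In F we then have h(M)wh(M)⁻¹ = u(−I)u′(−I)u(−I) = w⁻¹. Therefore

$$w^{-2}=h(M)\cdot w\,h(M)^{-1}w^{-1}=h(MM^t)=h(-I),$$

and z² = 1 in F. ∎

Now let g ≥ 4, and let ξ be a class with coefficients in ℤ/N on a finite quotient of G. By Proposition 3, it inflates to some ac. Then $\tilde G$ maps to the finite extension defined by ξ, with z ↦ −a. So 2a = 0.

Suppose ξ computes the signature modulo N of every genus g surface bundle over a surface. Meyer [Mey] showed that these signatures are exactly the multiples of 4. Since 2a = 0, it follows that N divides 8. If N divides 4, all the values vanish. This is [BCRR2, Theorem 6.7].
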